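\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{enumerate,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Pic}{{\rm Pic}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\numberwithin{equation}{section}

\title[Quotients of numerical Campedelli surfaces]{Quotients of numerical Campedelli surfaces by involutions with four isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calabri, Mendes Lopes and Pardini listed the possible fixed loci and quotients for an involution of a minimal surface of general type with $p_g=0$ and $K^2=2$. For involutions with four isolated fixed points their list has eight cases, five of which were left without an example.

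We prove that all eight cases occur. In particular, the quotient can be rational even though the bicanonical map does not factor through it. More precisely, we relate the Kodaira dimension of the quotient to the singular points of the canonical model to which the fixed curves contract, and we show that there are exactly nine possibilities.
\end{abstract}
\maketitle

\section{Introduction}

By a numerical Campedelli (respectively, Godeaux) surface one means a minimal surface of general type with $p_g=0$ and $K^2=2$ (respectively, $K^2=1$). Involutions of numerical Godeaux surfaces were classified in \cite{CCM}, and the bicanonical map is always composed with them. This is no longer true for $K^2=2$, the case studied by Calabri, Mendes Lopes and Pardini in \cite{CMP}.

Let us summarize their results. An involution $\si$ of a numerical Campedelli surface $S$ has six or four isolated fixed points, according to whether or not the bicanonical map is composed with $\si$. With six points there are five cases, and all of them are known to occur. With four points, the divisorial part $R$ of the fixed locus consists of $m\le 3$ disjoint $(-2)$-curves, and the minimal resolution $W$ of $S/\si$ is:
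\begin{itemize}
\item a numerical Godeaux surface, if $m=0$;
\item properly elliptic, if $m=1$;
\item properly elliptic, birational to an Enriques surface, or rational, if $m=2$ or $m=3$.
\end{itemize}
Examples with $m=0$ go back to Barlow (\cite{Ba1}, \cite{Ba2}), and others appear in \cite{CMP}, \cite{Fr} and \cite{PSU}. The case $m=1$ and the Enriques case with $m=2$ are realized in \cite[\S 5, Example 3]{CMP}. As far as we know, the other five cases have remained open. The lack of an example with $W$ rational is pointed out in \cite[Remark 4.4]{CMP}.

Here we settle these cases, using a finer invariant than $m$. The curve $R$ is contracted to finitely many points of the canonical model of $S$. Let $r$ be the number of these points and let $n_1\ge\dots\ge n_r$ be the numbers of components of $R$ over them. We call the partition $(n_1,\dots,n_r)$ of $m$ the {\em type} of $\si$. The $i$-th point is a singularity $A_{2n_i-1}$ (Lemma \ref{chain}).

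\begin{thm}\label{main}
Let $\si$ be an involution with four isolated fixed points of a numerical Campedelli surface. Then:
\begin{enumerate}[\rm(i)]
\item if $R=0$, then $W$ is a numerical Godeaux surface;
\item if $\si$ has type $(1)$, $(2)$ or $(3)$, then $W$ is properly elliptic;
\item if $\si$ has type $(1,1)$ or $(2,1)$, then $W$ is either birational to an Enriques surface or rational;
\item if $\si$ has type $(1,1,1)$, then $W$ is rational.
\end{enumerate}
Each of these nine possibilities occurs. In particular, every case in the list of \cite{CMP} occurs.
\end{thm}

Three of the nine possibilities are the known ones recalled above, and we construct the other six. We also show that in case (ii) the multiple fibres have multiplicities $(2,3)$, $(2,4)$, $(3,3)$ or $(2,2,2)$. Our elliptic examples have multiplicities $(2,4)$; we do not decide here which of the other three occur.

The examples of \cite{CMP} with $m>0$ come from letting a Galois cover of $S$ acquire nodes fixed by an involution. We borrow this device for the rational examples, but we start from $W$ rather than from $S$. Elliptic surfaces containing a $(-4)$-curve have been studied as degenerations of Godeaux surfaces in \cite{Ka}, \cite{CU} and \cite{DRU}. The additional difficulty here is that the $(-4)$-curves must form an even divisor together with four $(-2)$-curves. In five of the six examples we obtain these four curves from Serre duality, without having to locate them.

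In \S 2 we collect the facts on double covers that are used later. In \S 3 we prove statements (ii)--(iv). In \S 4 we study a two-parameter family of elliptic surfaces, and in \S 5 we give the examples.

\medskip
{\bf Notation and conventions.} The ground field is $\C$. The symbols $\equiv$ and $\sim$ stand for linear and numerical equivalence. A divisor is {\em even} if it is linearly equivalent to twice a divisor. Its {\em odd part} is the reduced sum of its components of odd multiplicity. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$. Standard facts on elliptic and Enriques surfaces can be found in \cite[Chapters V and VIII]{BHPV}. References to \cite{CMP} follow the numbering of the arXiv version.

\section{Involutions with four isolated fixed points}

Let $\si$ be an involution of a numerical Campedelli surface $S$ with four isolated fixed points, and let $V$ be the blow-up of $S$ at these points. There is a flat double cover $V\to W$ branched on $B+N\equiv 2L$, where $B$ is the image of $R$ and $N=N_1+\dots+N_4$ is the sum of the $(-2)$-curves over the nodes of $S/\si$. Put $D:=2K_W+B$.

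\begin{prop}[\cite{CMP}, 2.2--2.4, 4.1 and 4.3]\label{known}
One has $p_g(W)=q(W)=0$, and:
\begin{enumerate}[\rm(i)]
\item $B=\Ga_1+\dots+\Ga_m$ is a sum of $m\le3$ disjoint $(-4)$-curves and $K_W^2=1-m$;
\item $D$ and $2K_S$ have the same pull-back to $V$; moreover $D^2=4$, $K_WD=2$ and $h^0(D)=2$;
\item $W$ is of general type if and only if $m=0$, and then it is minimal.
\end{enumerate}
\end{prop}

To construct examples we use the following converse.

\begin{lem}\label{converse}
Let $W$ be a smooth surface with $p_g=q=0$ and $K_W^2=1-m$, where $m\ge1$. Let $B$ be a sum of $m$ $(-4)$-curves and $N$ a sum of $k\ge0$ $(-2)$-curves, all pairwise disjoint. Assume that $B+N\equiv 2L$ and that $D:=2K_W+B$ is nef. Then $k=0$ or $k=4$. Assume in addition one of the following:
\begin{enumerate}[\rm(a)]
\item $h^0(K_W+L)=0$;
\item $k>0$, no divisor $B_1$ with $0<B_1<B+N$ is even, and $\Pic(W)$ does not contain $\Z_2^2$.
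\end{enumerate}
Then $k=4$ and $(W,B,N)$ arises as above from an involution of a numerical Campedelli surface. In particular $m\le3$.
\end{lem}

\begin{proof}
Let $V\to W$ be the double cover given by $2L\equiv B+N$, and let $S$ be obtained by contracting the $k$ $(-1)$-curves over $N$. Then $2K_S$ and $D$ have the same pull-back to $V$, and $D^2=4$. So $S$ is minimal of general type with $K_S^2=2$. The double cover formulae give
\[
p_g(S)=h^0(K_W+L),\qquad \chi(\OO_S)=2+\tfrac12L(K_W+L)=2-\tfrac k4 .
\]
Since $\chi(\OO_S)\ge1$, we get $k\in\{0,4\}$, and case (a) follows.

In case (b) we have $\chi(\OO_S)=1$, and we need to exclude $q:=q(S)>0$. We follow the classical argument of de Franchis. The $1$-forms of $V$ are anti-invariant, so their wedge products are invariant, hence zero. Thus the Albanese map is a fibration onto a curve $A$ of genus $q$. It induces a fibration $W\to A/\si=\pp^1$, and $V$ is birational to $W\times_{\pp^1}A$. Therefore $B+N$ is the sum of the odd parts of the fibres over the $2q+2\ge4$ branch points of $A\to\pp^1$. The sum of any two of these odd parts is even, so by (b) at most one of them is nonzero. Then three fibres are divisible by $2$, and the differences of their halves generate a subgroup $\Z_2^2$ of $\Pic(W)$, a contradiction.
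\end{proof}

\begin{lem}\label{forest}
Let $N$ be a reduced sum of $(-2)$-curves with negative definite intersection form. If $N\theta$ is even for every component $\theta$ of $N$, then the components are disjoint.
\end{lem}

\begin{proof}
The dual graph is a union of Dynkin diagrams. If it had an edge, some $\theta$ would have exactly one neighbour, and then $N\theta=-1$.
\end{proof}

\section{The Kodaira dimension of the quotient}

In this section $(S,\si)$ is as at the beginning of \S 2, and $\si$ has type $(n_1,\dots,n_r)$ with $r\ge1$. The first lemma amounts to the familiar description of quotient singularities of index $2$.

\begin{lem}\label{chain}
Let $Z$ be a connected component of the union of the $(-2)$-curves of $S$, containing $n>0$ components of $R$. Then $Z$ is a chain of $2n-1$ curves mapped to themselves by $\si$, and the components of $R$ occupy the odd places.
\end{lem}

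\begin{proof}
The line bundle $K_S$ is trivial on $Z$, so $\det d\si$ takes the same value at all fixed points in $Z$. This value is $-1$, hence none of these points is isolated.

Let $\theta\not\subset R$ be a component of $Z$ that meets $R$. It is invariant, since at most two components of $Z$ pass through a point. Its two fixed points lie on two components of $R$. If $\theta$ met a third component $\theta'$ of $Z$, it would also meet $\si(\theta')\ne\theta'$, and a Dynkin diagram has no vertex of valence $4$. So in the dual graph the components of $R$ alternate with vertices of valence $2$. A vertex of valence $3$ would then give a subgraph $\tilde E_6$, which is impossible.
\end{proof}

The curves at the even places of these chains map to $m-r$ disjoint $(-1)$-curves of $W$. Let $W\to W_1$ be their contraction and let $\De$ be the image of $B$. Then
\[
K_{W_1}^2=1-r,
\]
the curve $\De$ is a disjoint union of $r$ chains with self-intersections $(-4)$, $(-3,-3)$ or $(-3,-2,-3)$, and $D$ is the pull-back of $D_1:=2K_{W_1}+\De$.

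\begin{lem}\label{positive}
Every $(-1)$-curve $E$ of $W_1$ satisfies $D_1E>0$.
\end{lem}

\begin{proof}
Otherwise $\De E=2$, and $E$ gives a $(-2)$-curve of $S$ that meets one of the chains $Z$ without belonging to it.
\end{proof}

\begin{prop}\label{elliptic}
The surface $W$ is properly elliptic if and only if $r=1$. In this case $W_1$ is minimal and the multiple fibres have multiplicities $(2,3)$, $(2,4)$, $(3,3)$ or $(2,2,2)$. The last case requires $m=1$.
\end{prop}

\begin{proof}
Assume that $r=1$. The restriction of $D_1$ to $\De$ is trivial, so $h^0(2K_{W_1})\ge h^0(D_1)-1=1$. Since $W$ is not of general type and $K_{W_1}^2=0$, the surface $W_1$ is minimal. It is properly elliptic because $K_{W_1}\De=2$.

Conversely, let $W$ be properly elliptic and let $P$ be the pull-back to $W$ of the canonical class of the minimal model. Then $PN_j=0$ for all $j$: either $N_j$ is contracted, or $0\le PN_j\le K_WN_j=0$. Hence $DP=BP=2LP$ is even, and it is positive by the index theorem. As $DP\le DK_W=2$, we get $DP=2$, and $D$ has degree $0$ on every curve contracted by the map to the minimal model. By Lemma \ref{positive} the surface $W_1$ is minimal, so $r=1$.

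For the multiplicities $\mu_i$ we use the canonical bundle formula, as in \cite{Ka}. If $F$ is a fibre, then $P\sim\lambda F$ with $\lambda=-1+\sum(1-1/\mu_i)>0$. Let $\ell$ be the least common multiple of the $\mu_i$, and write $F\sim\ell G$ with $G$ a divisor. Then $BG=2LG$ is even and $2=BP=\lambda\ell\cdot BG$, so $\lambda\ell=1$. With two multiple fibres the solutions are $(2,3)$, $(2,4)$ and $(3,3)$. With more than two, $\lambda\ge1/2$, and the only solution is $(2,2,2)$. In this last case, if $m>1$, an end of $\De$ would be a rational bisection branched over three points, which is absurd.
\end{proof}

\begin{prop}\label{three}
If $r=3$, then $W$ is rational.
\end{prop}

\begin{proof}
Here $W=W_1$ and $K_W^2=-2$. If $W$ is not rational, then by Proposition \ref{elliptic} it is obtained from an Enriques surface $W_0$ by two blow-ups. Let $E_1$ and $E_2$ be the total transforms of the first and the second exceptional curve. Since $K_W\sim E_1+E_2$ and $DK_W=2$, Lemma \ref{positive} gives $DE_2=1$, that is, $BE_2=3$. As $B+N$ is even, $E_2$ meets some $N_j$. From $K_WN_j=0$ we get $E_1N_j<0$, so $E_1=N_j+E_2$. Now $K_W\Ga_i=2$ gives $E_2\Ga_i=1$ for $i=1,2,3$.

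It follows that the images $\theta_i\subset W_0$ of the $\Ga_i$ are $(-2)$-curves through one point $p$, and any two of them meet only at $p$, with multiplicity $2$. Thus $\theta_1+\theta_2$ supports a fibre of type $III$ of an elliptic pencil of $W_0$, and such a fibre is not multiple. The pencil induces a map $\theta_3\to\pp^1$ of degree $4$, totally ramified at $p$. Each of the two double fibres contributes at least $2$ to the ramification. The total is at least $7$, whereas the Hurwitz formula gives $6$.
\end{proof}

Since $p_g(W)=q(W)=0$, Propositions \ref{known}, \ref{elliptic} and \ref{three} prove statements (i)--(iv) of Theorem \ref{main}.

\section{A family of elliptic surfaces}

\subsection{The surfaces}

Give the variables $s,t,x_0,x_1,y_0,y_1$ the bidegrees
\[
\deg s=(0,1),\quad \deg t=(0,2),\quad \deg x_i=(1,0),\quad \deg y_i=(1,1),
\]
and let $T:=\bigl((\C^2\setminus0)\times(\C^4\setminus0)\bigr)/(\C^*)^2$ be the corresponding toric fourfold. It maps to $\pp^1$ by $t/s^2$, and the open set $s\ne0$ is $\C\times\pp^3$. Fix $a,b\in\C$ with
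\begin{equation}\label{ab}
a\ne0,\qquad a\ne-8,\qquad b\ne a^2+2a.
\end{equation}
Let $Y\subset T$ be defined by the following forms of bidegrees $(2,2)$ and $(2,4)$:
\begin{align*}
Q:={}&y_0^2+y_1^2-2a\,tx_0x_1+s^2(2bx_0^2-a^2x_1^2),\\
Q':={}&t^2(2x_0^2-ax_1^2)+t\bigl(y_0y_1-2sx_0y_1+(b-a^2+2a)s^2x_0x_1\bigr)\\
&+(b+4a)s^3x_0y_0+a(b-8)s^4x_0^2\\
&+as^2y_1^2+(a^2+2a-b)s^3x_1y_1+a(4a-b)s^4x_1^2 .
\end{align*}
Both forms are invariant under the involution $\iota$ that changes the signs of $t$, $x_1$ and $y_1$. This action on the variables linearizes all the sheaves $\OO(d,e)$.

For $s=1$ and any $t$, the quadric $Q$ has rank at least $3$ and $Q'$ is not a multiple of it. For $s=0$, $t=1$ the equations become
\[
(y_0\pm y_1)^2=2ax_0x_1\pm2(ax_1^2-2x_0^2).
\]
By \eqref{ab} the two binary forms on the right have four distinct roots in all. So this is a smooth elliptic curve, on which the residual group, generated by $(y_0,y_1)\mapsto(-y_0,-y_1)$, acts freely.

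Hence $Y$ is an integral Gorenstein surface in the smooth locus of $T$, and it is smooth along $s=0$. The map $Y\to\pp^1$ is an elliptic fibration with a double fibre at $s=0$. By adjunction $\omega_Y=\OO_Y(0,1)$. Since $\iota$ changes the signs of three variables,
\begin{equation}\label{sign}
\text{the actions of $\iota$ on $\omega_Y$ and on $\OO_Y(0,1)$ differ by a sign.}
\end{equation}

On the curve $s=0$, $t=1$ the involution $\iota$ lifts to $(x_0,-x_1,iy_0,-iy_1)$, whose square generates the residual group. So $\iota$ has no fixed points on $Y$ with $s=0$. Its fixed points are the points of the fibre $Y_0:=\{t=0\}$ on the lines $l_0:=\{x_1=y_1=0\}$ and $l_1:=\{x_0=y_0=0\}$. From the equations,
\begin{equation}\label{fix}
\begin{aligned}
Y_0\cap l_0\ne\emptyset&\iff a^2(b-8)^2+2b(b+4a)^2=0,\\
Y_0\cap l_1\ne\emptyset&\iff b=a^2+3a.
\end{aligned}
\end{equation}

By the K\"unneth formula, $H^j(T,\OO(d,e))$ can be nonzero only if $j=0,1$ and $d\ge0$, or $j=3,4$ and $d\le-4$. The group $H^1$ is spanned by the \v Cech classes $\mu/s^it^j$, where $\mu$ is a monomial in $x_0,x_1,y_0,y_1$ and $i,j\ge1$. The Koszul complex of $Q,Q'$ now gives:

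\begin{lem}\label{koszul}
One has $h^1(\OO_Y)=h^0(\OO_Y(1,-1))=0$. The space $H^0(\OO_Y(0,e))$ consists of the forms of degree $e$ in $s,t$. The map $H^1(\OO_T(2,-3))\to H^1(\OO_Y(2,-3))$ is onto.\qed
\end{lem}

\subsection{A conic on $Y$}

In the plane with coordinates $(s,x,w)$ consider the conic $C$ defined by
\[
\Phi:=w^2+x^2+bs^2-a(x-2s)^2 .
\]
It is smooth unless $b(1-a)=4a$, in which case it consists of the two lines
\begin{equation}\label{lines}
w=\pm\sqrt{a-1}\,\Bigl(x-\frac{2a}{a-1}s\Bigr).
\end{equation}
Define $\gamma\colon C\to T$ by keeping $s$ and setting
\begin{gather*}
t=x^2+s(w-x),\qquad x_0=x,\qquad x_1=x-2s,\\
y_0=x(w+x)+as(x-2s),\qquad y_1=x(w-x).
\end{gather*}
This is a morphism, since $s$ and $x$ have no common zero on $C$, and $\gamma^*\OO(d,e)=\OO_C(d+e)$. Substitution gives the polynomial identities
\[
\gamma^*Q=2x^2\Phi,\qquad \gamma^*Q'=\bigl(x^2t+as^2(x^2+2sx-4s^2)\bigr)\Phi,
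\]
so $\gamma(C)\subset Y$.

\begin{lem}\label{conic}
\begin{enumerate}[\rm(i)]
\item $\gamma$ is an embedding, and $\gamma(C)$ is disjoint from $\iota\gamma(C)$.
\item The functions $x_0,x_1,y_0,y_1$ form a basis over $\C[t]$ of the coordinate ring of the affine conic $C\cap\{s=1\}$.
\item $\gamma^*$ vanishes on the anti-invariant part of $H^1(\OO_Y(2,-3))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $s=1$ one recovers $x=2x_0/(x_0-x_1)$ and $w=t-x^2+x$. For $x\ne0$ one recovers
\[
\frac sx=\frac{x_0-x_1}{2x_0},\qquad \frac{w-x}{x}=\frac{2y_1}{y_0-y_1-asx_1}.
\]
Hence $\gamma$ is an embedding.

Suppose that $\gamma(p')=\iota\gamma(p)$. For $s=0$ we have $x_0=x_1\ne0$ on $\gamma(C)$, so this cannot happen there. Write $p=(1,x,w)$ and $p'=(1,x',w')$. Then $t'=-t$ and
\[
(x_0',x_1',y_0',y_1')=\rho\,(x_0,-x_1,y_0,-y_1)
\]
for some $\rho\neq0$. If $x=0$, then $x'=0$ and $\rho=-1$, and the coordinate $y_0$ gives $a=0$. So $x\ne0$. Comparing $y_1/x_0$ we get $w'-x'=x-w$, and then $t'=-t$ gives $\rho^2=-1$. The coordinates $x_0,x_1$ give $x=1-\rho$ and $x'=1+\rho$. Comparing $y_0/x_0$ we find $w=1+(1+a)\rho$. Hence $\Phi(p)=b-a^2-2a\ne0$, a contradiction.

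(ii) After the substitution $w=t-x^2+x$, the polynomial $\Phi$ is monic of degree $4$ in $x$. Thus $1,x,x^2,x^3$ is a basis. It remains to note that $x_0=x$, $x_1=x-2$, $y_0-y_1-ax_1=2x^2$ and $y_1=tx-x^3$.

(iii) By Lemma \ref{koszul}, the anti-invariant part is spanned by the classes
\[
\frac{x_i^2}{st},\qquad \frac{x_iy_i}{s^2t},\qquad \frac{y_i^2}{s^3t}\quad(i=0,1),\qquad \frac{y_0y_1}{st^2}.
\]
A class $\mu/s^it^j$ vanishes on $C$ if $\mu\in(s^i,t^j,\Phi)$. Modulo $(s,\Phi)$ we have $x_i^2=t$ and $y_0y_1=(a-2)t^2$, which settles three of the classes.

For the other four, observe that $s$ is not a zero divisor modulo $(t,\Phi)$, since $s,t,\Phi$ have no common zero in the plane. Setting $s=1$ and $t=0$ we get $w=x-x^2$ and the relation
\[
x^4-2x^3+(2-a)x^2+4ax+b-4a=0 .
\]
So a form of degree $d$ lies in $(s^{d-1},t,\Phi)$ if its remainder modulo this quartic has no term in $x^3$. The coefficients of $x^3$ in the remainders of $x^4,x^5,x^6$ are $2$, $a+2$, $0$. Here $y_0=(x-2)(a-x^2)$ and $y_1=-x^3$. Hence, up to terms of degree at most $2$,
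\[
x_0y_0=x_1y_1=-x^4+2x^3,\quad y_1^2=x^6,\quad y_0^2=x^6-4x^5+(4-2a)x^4+8ax^3 .
\]
In each case the coefficient of $x^3$ in the remainder is $0$.
\end{proof}

\subsection{The double cover}

For the rest of the section we assume, besides \eqref{ab}, one of the following conditions:
\begin{enumerate}[\rm(A)]
\item $\iota$ acts freely on $Y$ and $C$ is reducible.
\item $Y_0$ is an irreducible curve with one node, or the union of two smooth conics meeting transversally at two points. The nodes of $Y_0$ are ordinary double points of $Y$, they are exactly the fixed points of $\iota$, and they lie on the same line $l_i$.
\end{enumerate}

\begin{lem}\label{rdp}
The surface $Y$ is normal, with only rational double points.
\end{lem}

\begin{proof}
Let $\nu\colon Y'\to Y$ be the minimal resolution of the normalization, with its fibration $f\colon Y'\to\pp^1$. The divisor $\nu^*K_Y-K_{Y'}$ is effective, and it lies exactly over the points of $Y$ that are neither smooth nor rational double points. Let $\beta$ be the number of fibres containing such points.

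The line bundle $f_*\omega_{Y'}$ has degree $\chi(\OO_{Y'})-2$. It is contained in $f_*\nu^*\omega_Y=\OO_{\pp^1}\cdot s$, and the inclusion is strict at each of the $\beta$ points, because $s$ generates $\omega_Y$ along the corresponding fibres. Hence
\[
0\le\chi(\OO_{Y'})\le 2-\beta .
\]

In case (B) the fibre of $f$ over $0$ has type $I_2$ or $I_4$, so $\chi(\OO_{Y'})\ge1$ and $\beta\le1$. The fibres over $0$ and $\infty$ are not among the $\beta$ fibres, and $\iota$ exchanges the others in pairs. Thus $\beta=0$.

In case (A) the number $\chi(\OO_{Y'})$ is even. If $\beta>0$, then $\chi(\OO_{Y'})=0$, $p_g(Y')=0$ and $q(Y')=1$. Pass to the relatively minimal model of $f$. All its fibres have smooth support, and the Albanese map is nonconstant, hence \'etale, on each non-multiple fibre. A rational bisection lies in an Albanese fibre, so it is ramified exactly at the multiple fibres. Its branch locus is therefore invariant under $t\mapsto-t$. The two lines \eqref{lines} are bisections, each branched over $\infty$ and over one finite value of $t$, so both finite values must be $0$. But the critical values of $t=x^2-x+w$ on the two lines have sum $-a/2\ne0$.
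\end{proof}

Thus $Y'$ is the minimal resolution of $Y$ and $K_{Y'}=\OO(0,1)$. We define a chain $\De'\subset Y'$ with $n$ components as follows.
\begin{itemize}
\item If $C$ is smooth, $\De'$ is the strict transform of $\gamma(C)$. It is a $(-4)$-curve by adjunction, and $n=1$.
\item If $C$ is reducible and $Y$ is smooth at the node of $\gamma(C)$, then $\De'$ is again the strict transform. It consists of two $(-3)$-curves, and $n=2$.
\item If $C$ is reducible and $Y$ is singular at the node of $\gamma(C)$, the strict transforms of the two lines are disjoint $(-3)$-curves. Each meets the exceptional divisor over that point transversally at one point, since the lines are smooth. We add to them the path of $(-2)$-curves that joins them, so $n\ge3$.
\end{itemize}
By Lemma \ref{conic}, $\De'$ and $\iota\De'$ are disjoint. Let $n'$ be the number of fixed points of $\iota$ on $Y$.

\begin{prop}\label{construction}
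There is a numerical Campedelli surface $S$ with an involution $\si$ with four isolated fixed points, such that $m=n+n'$ and $S/\si$ is birational to $Y/\iota$. The quotient is properly elliptic in case {\rm(A)} and rational in case {\rm(B)}.
\end{prop}

\begin{proof}
\underline{Step 1:} the quotient.

By \eqref{sign}, the $2$-form $s$ is anti-invariant. It does not vanish over $Y_0$, so $\iota$ has no isolated fixed points on $Y'$. The fixed locus therefore consists of the $n'$ $(-2)$-curves over the fixed points of $Y$. So $W_0:=Y'/\iota$ is smooth, and $\pi\colon Y'\to W_0$ is branched on a sum $B'$ of $n'$ disjoint $(-4)$-curves. Write $B'\equiv2A'$, where $K_{Y'}\equiv\pi^*(K_{W_0}+A')$.

The divisor $P:=2K_{W_0}+B'$ pulls back to a fibre of $f$. Hence $P$ is nef, $P^2=PB'=0$ and $K_{W_0}^2=-n'$. Lemma \ref{koszul} gives $p_g(W_0)=q(W_0)=0$.

In case (A), $W_0$ is properly elliptic, with multiple fibres of multiplicities $2$ and $4$. In case (B), a bicanonical section of $W_0$ pulls back to an invariant section of $\OO(0,2)$ that vanishes on the fixed curves. The invariant sections are the multiples of $s^2$, so $h^0(2K_{W_0})=0$ and $W_0$ is rational by Castelnuovo's criterion.

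\smallskip
\underline{Step 2:} a section of $M:=\OO_{Y'}(-2,4)(\De'+\iota\De')$.

The anti-invariant part of $H^1(\OO_{\De'+\iota\De'}(2,-3))$ is isomorphic to $H^1(\OO_C(-1))=\C$. By Lemma \ref{conic}, (iii), it injects into $H^2(\OO_{Y'}(2,-3)(-\De'-\iota\De'))$. By Serre duality and \eqref{sign}, $M$ has a nonzero {\em invariant} section. Let $Z'$ be its divisor.

Since $\De'$ has degree $4$ on the fibres of $f$, the bundle $M$ has degree $0$ on them, and $Z'$ is contained in fibres. In particular $Z'$ does not contain all of $\De'$. But $M$ has degree $0$ on every component of the chain $\De'$, so it is trivial on $\De'$. Hence $Z'$ is disjoint from $\De'$.

In case (B), $Z'$ does not meet the fibre over $0$. Indeed, by Lemma \ref{conic}, (ii), the scheme $\gamma(C)\cap Y_0$ spans $\pp^3$, so every component of $Y_0$ meets $\gamma(C)$. The part of $Z'$ over $0$ is therefore supported on the fixed $(-2)$-curves. It has degree $0$ on each of them, so it is zero.

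\smallskip
\underline{Step 3:} the branch divisor.

The fixed points lie on a single line $l_i$, so $\iota$ acts with the same sign on all the fibres of $\OO(1,-2)$ over the fixed locus. After changing the sign of the linearization if necessary, this bundle descends to a line bundle $A$ on $W_0$. The sign does not affect its square. So, putting $\De:=\pi(\De')$, the section of Step 2 descends, and
\[
\De\equiv2A+Z,\qquad \pi^*Z=Z'.
\]
The effective divisor $Z$ is contained in fibres and disjoint from $\De$ and $B'$. Its components are thus $(-2)$-curves, with negative definite intersection form. Write $Z=N+2Z_1$, where $N$ is the odd part. By Lemma \ref{forest} the components of $N$ are disjoint, and
\[
\De+B'+N\equiv2L_0,\qquad L_0:=A+A'+N+Z_1 .
\]

Let $W\to W_0$ be the blow-up of the $n-1$ nodes of $\De$, and let $B$ be the strict transform of $\De+B'$. It consists of $m=n+n'$ disjoint $(-4)$-curves, and $K_W^2=1-m$. We have $B+N\equiv2L$, where $K_W+L$ is the pull-back of $K_{W_0}+L_0$. The divisor $2K_W+B$ is the pull-back of $P+\De$. It is nef, because $P$ is nef and $P+\De$ has degree $0$ on the components of $\De$.

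\smallskip
\underline{Step 4:} $h^0(K_W+L)=0$.

A section of $K_{W_0}+L_0$ pulls back to a rational section $g$ of $\OO_{Y'}(1,-1)$ with poles only on $Z'$. Set $s=1$. On the generic fibre, $g$ is a linear form in $x_0,x_1,y_0,y_1$ with coefficients in $\C(t)$. It is regular along $\De'$, so it induces a regular function on $C\cap\{s=1\}$. By Lemma \ref{conic}, (ii), the coefficients are polynomials. As $Z'$ does not meet the irreducible fibre $s=0$, the section $g$ is regular everywhere. Hence $g=0$ by Lemma \ref{koszul}.

We conclude by Lemma \ref{converse}, (a).
\end{proof}

\section{Examples}

We now realize the six new possibilities of Theorem \ref{main}.

\medskip
{\bf Example 1.} {\em Properly elliptic quotients of types $(2)$ and $(3)$.}

Take $a\ne1$ and $b=4a/(1-a)$. By \eqref{fix}, conditions \eqref{ab} and (A) hold provided that
\[
a(a+8)(a^2+a+2)(a+1)(a^3+11a^2-16a-4)\ne0 .
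\]
This is true for $a=2$. It is also true for the roots of
\[
\psi(a):=a^3+12a^2-3a+2,
\]
since $\psi$ is irreducible over $\Q$. In the chart $s=x_1=1$, the node of $\gamma(C)$ is the point
\[
t=\frac{2a(a+1)}{(a-1)^2},\qquad x_0=a,\qquad y_0=\frac{a(3a-1)}{a-1},\qquad y_1=\frac{-2a^2}{a-1}.
\]
Put $\nabla:=(\partial_t,\partial_{y_0},\partial_{y_1})$. At this point $\nabla Q=(-2a^2,2y_0,2y_1)$ and
\[
\nabla Q'=\frac{a^3-10a^2+7a-2}{2(a-1)^2}\,\nabla Q+\frac{a\,\psi(a)}{(a-1)^2}\,(0,1,-1).
\]
Both $dQ$ and $dQ'$ vanish on a tangent vector to a component of $\gamma(C)$, and $dx_0$ does not. Hence $Y$ is singular at this point if and only if $\psi(a)=0$.

For $a=2$, Proposition \ref{construction} gives an example with $m=2$. For $\psi(a)=0$ it gives an example with $m\ge3$, hence $m=3$. By Proposition \ref{elliptic} the types are $(2)$ and $(3)$.

\medskip
{\bf Example 2.} {\em Rational quotients of types $(1,1)$, $(2,1)$ and $(1,1,1)$.}

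The three pairs $(a,b)$ below satisfy \eqref{ab}, and we check (B), setting $s=1$. We use the classical fact that a pencil of quadrics of $\pp^3$ whose discriminant has two simple roots and one double root, the latter corresponding to a cone of rank $3$, cuts out an irreducible quartic with one node, at the vertex of that cone.

\smallskip
\underline{Case 1:} $(a,b)=(1,4)$.

The only fixed point is $t=x_0=y_0=0$, $x_1=y_1=1$. For $t=0$ the discriminant of $Q'-\lambda Q$ is proportional to $(2\lambda^2+\lambda-4)(2\lambda-1)^2$, and $2Q'-Q$ is a cone of rank $3$ with vertex at the fixed point. On the threefold $Q=0$ we can use $t,x_0,y_0$ as local coordinates there. The equation $2Q'-Q$ of $Y$ begins with the nondegenerate form
\[
-2t^2+8tx_0+2ty_0-16x_0^2+16x_0y_0-y_0^2 .
\]
So (B) holds. The conic $C$ is smooth, hence $m=2$. The quotient is rational, so the type is $(1,1)$.

\smallskip
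\underline{Case 2:} $(a,b)=(-1,-2)$.

The only fixed point is $t=x_0=y_0=0$, $x_1=-y_1=1$. The discriminant is proportional to $(4\lambda^2+10\lambda+9)(2\lambda+3)^2$, and $2Q'+3Q$ is a cone of rank $3$ with vertex at this point. As a local equation of $Y$ in $Q=0$, it begins with the nondegenerate form
\[
2t^2-2ty_0+8x_0^2-12x_0y_0+3y_0^2 .
\]
So (B) holds. Now $C$ is reducible, so $m=n+1\ge3$, which forces $n=2$ and $m=3$. The exceptional curve of $W\to W_0$ has $D$-degree $0$ and joins two components of $B$, so $r\le2$. The quotient is rational, so the type is $(2,1)$.

\smallskip
\underline{Case 3:} $(a,b)=(-2,8)$.

Here
\begin{align*}
Q&=y_0^2+16x_0^2+y_1^2-4x_1^2+4tx_0x_1,\\
Q'&=2t^2(x_0^2+x_1^2)+t(y_0-2x_0)y_1-2y_1^2-8x_1y_1+32x_1^2 .
\end{align*}
The fibre $Y_0$ consists of two smooth conics, in the planes $y_1=(-2\pm2\sqrt5)x_1$. They meet at the points $x_1=y_1=0$, $x_0=1$, $y_0=\pm4i$, which are the only fixed points. In the local coordinates $t,x_1,y_1$ on $Q=0$, the equation $Q'$ begins with the nondegenerate form
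\[
2t^2+(-2\pm4i)ty_1-2y_1^2-8x_1y_1+32x_1^2 .
\]
So (B) holds. The conic $C$ is smooth, hence $W=W_0$ and $m=3$.

If $r<3$, there is a $(-1)$-curve $E$ that joins two components of $B$ and satisfies $(P+\De)E=0$. Then $PE=\De E=0$, so $E$ lies in a fibre and meets $B'$. Thus $E$ is the image of one of the two conics. This is impossible, because both conics meet $\gamma(C)$ (see Step 2 above). So the type is $(1,1,1)$.

\medskip
{\bf Example 3.} {\em A quotient of type $(2,1)$ birational to an Enriques surface.}

This example is independent of \S 4. It uses Horikawa's representation of an Enriques surface as a quotient of a double cover of $\pp^1\times\pp^1$ (\cite[VIII.18]{BHPV}). In affine coordinates $(x,t)$, consider the forms of bidegree $(2,2)$
\begin{gather*}
g_0:=1+t+x(t^2+2t+2)-x^2t(t+2),\qquad g_1:=1+x^2t^2,\\
g_2:=(t+1)^2+2x(2-t^2)+x^2(t+2)^2,\\
u:=g_1+2g_2,\qquad v:=g_1-2g_2 .
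\end{gather*}
One has
\[
\delta:=g_0^2-g_1g_2=2xt\bigl((t+2)^2-4x^2(t+1)^2\bigr).
\]
Let $Y$ be the double cover of $\pp^1\times\pp^1$ given by
\[
w^2=u^2-8g_0^2=v^2-8\delta .
\]
The substitution $(x,t)\mapsto(-1/(2x),2/t)$ divides $g_1$ and $g_2$ by $x^2t^2$, and $g_0$ by $-x^2t^2$. Lift it to an involution $\iota$ of $Y$ by $w\mapsto w/(x^2t^2)$. At the four fixed points in $\pp^1\times\pp^1$ we have $x^2t^2=-1$, $v=0$ and $\delta\ne0$. Hence $\iota$ acts freely.

\smallskip
\underline{Step 1:} the Enriques surface.

The curve $\delta=0$, of bidegree $(4,4)$, consists of the lines $x=0,\infty$ and $t=0,\infty$ and of the two curves $C_\pm\colon 2x(t+1)=\pm(t+2)$, which $\iota$ exchanges. It has ordinary triple points at $(0,-2)$ and $(\infty,-1)$, and eight nodes on $t=0,\infty$. Those on $t=0$ are at $x=0,\infty,\pm1$. Since
\[
v(x,0)=-8x^2-8x-1,\qquad v(0,-2)=-1,
\]
by symmetry $v$ vanishes at none of these singular points. It follows that $Y$ is smooth over $\delta=0$. As this curve is ample, $Y$ is normal. Moreover $u$ and $g_0$ have no common component, since $Y$ is singular over their common zeros.

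The fibre of $Y$ over $t=-2$ is the irreducible nodal curve
\begin{equation}\label{fibre}
w^2=(2x-1)^2(4x^2-12x+1),
\end{equation}
and on it $g_0=2x-1$ and $u=(2x-1)(2x-3)$. So the node is a singular point of $Y$, necessarily of type $A_j$ for some $j\ge1$. On the minimal resolution $Y'$ this fibre has type $I_{j+1}$, hence $\chi(\OO_{Y'})\ge1$. Since $\chi(\OO_Y)=2$ and the singularities come in pairs, they are all rational. Thus $Y'$ is a K3 surface and $W_0:=Y'/\iota$ is an Enriques surface.

Let $e$ and $e'$ be the divisors of $W_0$ that pull back to the fibres $t=\sqrt2$ and $x=\sqrt{-1/2}$. The curve $\{w=v\}$ maps isomorphically onto $\delta=0$. Define the following curves of $W_0$:
\begin{itemize}
\item $\theta_1$ is the image of the component of $\{w=v\}$ over $x=0$;
\item $\theta_2$ is the image of the strict transform of \eqref{fibre};
\item $\theta_3$ is the image of the component of $\{w=v\}$ over $C_+$;
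\item $N_1$ is the image of $\{t=0,\ w=-v\}$.
\end{itemize}
Then $\theta_1,\theta_2,N_1$ are $(-2)$-curves, and $\theta_3$ is a rational curve with one node $p$, so $\theta_3^2=0$. The curve $\theta_1+\theta_2+\theta_3$ has an ordinary quadruple point at $p$, a node at a second point $p'\in\theta_1\cap\theta_2$, and no other singularities. It is disjoint from $N_1$.

\smallskip
\underline{Step 2:} the even divisor.

Since $(w+u)(w-u)=-8g_0^2$, the odd part $Z$ of the divisor of $w+u$ on $Y'$ consists of exceptional curves. It has even degree on every exceptional curve, so its components are disjoint by Lemma \ref{forest}.

Let $F_1,\dots,F_j$ be the chain over the node of \eqref{fibre}. On each branch of that node $w+u$ vanishes to order exactly $1$. So $F_1$ has multiplicity $1$ in the divisor of $w+u$. By parity, $j$ is odd and the part of $Z$ in this fibre is $F_1+F_3+\dots+F_j$.

The rational function
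\[
\frac{(w-v)(w+u)}{v^2}\cdot\frac{(t+1)(t+2)}{t}
\]
is invariant under $\iota$. By the above, the odd part of its divisor on $W_0$ is
\[
\theta_1+\theta_2+\theta_3+N,\qquad N=N_1+N'.
\]
Here $N'$ is the image of $Z$ with $F_1+F_3+\dots+F_j$ replaced by $F_2+F_4+\dots+F_{j-1}$. So this divisor is even, and $N$ is a sum of disjoint $(-2)$-curves that do not meet the $\theta_i$.

We also note that the divisor of $w+u$ descends to a divisor numerically equivalent to $2e+2e'$. Adding to it the fibre that contains $\theta_2$, we see that
\begin{equation}\label{half}
\theta_2+N'\ \text{ is divisible by $2$ modulo numerical equivalence.}
\end{equation}

\smallskip
\underline{Step 3:} the Campedelli surface.

Let $W$ be the blow-up of $W_0$ at $p$ and $p'$, with exceptional curves $E$ and $E'$. Then $K_W^2=-2$. The strict transforms $\Ga_i$ of the $\theta_i$ are disjoint $(-4)$-curves, and $B+N$ is even, where $B:=\Ga_1+\Ga_2+\Ga_3$. The divisor $D\equiv B+2E+2E'$ is nef, since $D\Ga_i=DE'=0$ and $DE=2$. By Lemma \ref{converse}, $N$ has four components.

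It remains to check condition (b) of that lemma. The torsion of $\Pic(W)$ is $\Z_2$. Suppose that $0<B_1<B+N$ is even. Replacing $B_1$ by its complement, we may assume that it does not contain $\Ga_3$. Since $e\Ga_1=1$, while $e$ has degree $0$ on $\Ga_2$ and on the components of $N$, the divisor $B_1$ does not contain $\Ga_1$. Intersecting with $E'$ shows that it does not contain $\Ga_2$ either.

The intersection form of $W_0$ is even, so $B_1^2$ is divisible by $8$, and thus $B_1=N$. By \eqref{half}, $\theta_2+N_1$ is then numerically divisible by $2$ on $W_0$. This is impossible, because $(\theta_2+N_1)^2=-4$.

Lemma \ref{converse} now gives an involution with $m=3$ whose quotient is birational to an Enriques surface. By Propositions \ref{elliptic} and \ref{three} its type is $(2,1)$.

\medskip
The remaining possibilities are realized by Barlow's surfaces, for which $R=0$, and by \cite[\S 5, Example 3]{CMP}, which gives type $(1)$ and the Enriques case of type $(1,1)$. This completes the proof of Theorem \ref{main}.

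\end{document}
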